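\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qnr}{\mathbb Q_p^{\mathrm{nr}}}
\newcommand{\Qbar}{\overline{\mathbb Q}_p}
\newcommand{\red}{\mathrm{red}}
\newcommand{\divv}{\mathrm{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A short proof of the Buium--Coleman bound for the Mordell--Lang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dogra and Pandit proved that, on a curve of genus $g>1$ with good reduction at
$p\geq 2g$, the points in the divisible hull of the unramified points of the Jacobian
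are unramified. They also bounded the number of residue discs met by a subgroup of
rank $r$, and the number of points when $r<g$. We give a short proof of their theorem,
with smaller bounds and with $p\geq 5$ in place of $p\geq 2g$. It uses neither jet
spaces nor crystalline cohomology. Unramified points are counted as zeros of a section
of a line bundle on a curve, and ramified points are excluded by computing a Wronskian.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$, and write $\Qnr$ for the maximal unramified extension of $\Q_p$.
Consider a smooth proper curve $X$ over the ring of integers of $\Qnr$, with
geometrically connected fibres of genus $g>1$. We regard $X$ as a closed subscheme of
its Jacobian $J$ by means of a base point in $X(\Qnr)$, and write $\red$ for reduction
to the special fibre. The rank of an abelian group $\Gamma$ means
$\dim_\Q\Gamma\otimes\Q$. For a subgroup $H$ of $J(\Qbar)$, the group $H_\divv$
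consists of the points having a positive multiple in $H$. Our aim is a short proof of
the following result.

\begin{theorem}\label{thm:main}
Let $\Gamma<J(\Qbar)$ have finite rank $r$.
\begin{enumerate}
\item We have
\[
\#\red(X(\Qnr)\cap\Gamma)\leq
\begin{cases}
(2g-2)p^{g+r+1}&\text{if }p>2,\\
(2g-2)p^{3g+r+1}&\text{if }p=2.
\end{cases}
\]
\item For $p\geq5$, every point of $X(\Qbar)\cap J(\Qnr)_\divv$ is defined over $\Qnr$.
\item For $p\geq5$, $\Gamma\subset J(\Qnr)_\divv$ and $r<g$, we have
\[
\#(X(\Qbar)\cap\Gamma)\leq(2g-2)(p^{g+r+1}+2).
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of Dogra and Pandit \cite[Theorem 1]{DP}. There, parts
(2) and (3) assume $p\geq2g$, and the bounds in (1) and (3) are $B$ and $B+2r$, where
\[
B=p^{3g+r}3^g[p(2g-2)+6g]g!.
\]
A prime $p\geq 2g$ is at least $5$, and each bound in Theorem \ref{thm:main} is at most
$(2g-2)p^{3g+r+1}<B$. We also recover their application, a result of Raynaud
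\cite{Ray1} which reduces Mordell--Lang for curves to Mordell.

\begin{corollary}\label{cor:ML}
Let $X$ be a smooth projective geometrically connected curve of genus $g>1$ over a
number field $L$, embedded in its Jacobian $J$ by an $L$-point. If
$\Gamma<J(\overline L)$ has finite rank, then all points of $X(\overline L)\cap\Gamma$
are defined over a single finite extension of $L$.
\end{corollary}

The main simplification is in part (2), which goes back to Coleman \cite{Col87} when
$p>2g$. The proof in \cite{DP} follows his method. Abelian integrals are expanded
using iterates of Verschiebung on de Rham cohomology, and their Newton polygons are
examined case by case. The statement for all $p\geq5$ was conjectured by Coleman. After
work of Tamagawa \cite{Tam}, Hoshi \cite{Hos} and others, it was recently proved by
Minamide \cite{Min}, who needs good reduction only for $J$. His proof combines Hoshi's
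results with Raynaud's theory of finite flat group schemes, a theorem of Guralnick on
transitive groups, the Pl\"ucker formula and Castelnuovo's bound. Thus the statement of
(2) is not new, but to our knowledge the proof below is. We divide the equation
$p^nx=Q$ by the minimal polynomial of a local coordinate of $x$, inspect one
coefficient modulo $p^2$, and take a Wronskian.

Part (1) is deduced in \cite{DP} from two results of Buium \cite{Bui}: the first
arithmetic jet space of $X$ is affine modulo $p$, and its intersection with an abelian
variety can be bounded by intersection theory on a compactification. We return instead
to the ideas of Raynaud \cite{Ray1,Ray2} which underlie Buium's work (they are also used
in \cite{DP2}). Comparing $X$ with $pJ$ modulo $p^2$ through the normal bundle is his
idea, as is obstructing the lift of an inseparable map by dividing its differential by
$p$. Here we only arrange them so that the bound is the degree of a line bundle on a
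curve. For torsion points in genus $2$ and $p\geq5$ the outcome is $2p^3$, which may be
compared with Poonen's $2p^3+2p^2+2p+8$ \cite{Poo}.

Part (3) follows, as in \cite{DP}, by applying Coleman's form of Chabauty's method
\cite{Col85} on the discs counted in part (1). The saving in part (1) means that we do
not need Stoll's refinement \cite{Sto}. None of the results discussed above is used in
our proofs, which rely only on textbook facts.

\subsection*{Notation}
Put $k=\overline\F_p$, $W=W(k)$, $W_2=W/p^2$ and $K=W[1/p]$. Embed $\Qbar$ in
$\overline K$ over $\Qnr$. Then $\Qbar\cap K=\Qnr$, and we work with $X$ and $J$ over
$W$. Let $v$ be the valuation on $\overline K$ with $v(p)=1$. A bar on a point, form or
power series denotes its reduction, and $\ord$ is the $T$-adic valuation on $k[[T]]$.
For a vector, $v$ and $\ord$ denote the minimum over its entries.

Choose coordinates $Y=(Y_1,\dots,Y_g)$ on the formal group of $J$. They identify the
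kernel of reduction on $J(\overline K)$ with $\{y\in\overline K^g:v(y)>0\}$. The
invariant differentials have a basis $\omega_1,\dots,\omega_g$ which, as a column
vector, equals $A(Y)\,dY$ with $A\in\mathrm{GL}_g(W[[Y]])$ and $A(0)=1$. If
$p\nmid\ell$, then $[\ell]$ is an automorphism of the formal group over $W$. Since
$[p]^*\omega_i=p\omega_i$, the partial derivatives of $[p]$ vanish modulo $p$, so
\begin{equation}\label{eq:p}
[p](Y)=pY+p\,\alpha(Y)+\beta(Y_1^p,\dots,Y_g^p),
\end{equation}
where $\alpha,\beta\in W[[Y]]^g$, all terms of $\alpha$ have degree at least $2$, and
$\beta(0)=0$. At a point $y\neq0$ with $v(y)>1/(p-1)$, the first term has smaller
valuation than the other two. Hence, in the kernel of reduction,
\begin{equation}\label{eq:tors}
y\neq0\ \text{ and }\ [p](y)=0\quad\Longrightarrow\quad v(y)\leq\frac1{p-1}.
\end{equation}
In particular, for odd $p$, reduction is injective on the torsion of $J(W)$.

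\section{Proof of part (1): the Raynaud step}
We treat one coset of $pJ(W)$ at a time. Fix $q\in J(W)$, and let $\iota:X\to J$ be
the embedding $x\mapsto x-q$.

\begin{proposition}\label{prop:coset}
The set $\{y\in J(W):py\in\iota(X(W))\}$ has at most $(2g-2)p^{g+1}$ distinct
reductions in $J(k)$.
\end{proposition}

Let us see why this gives part (1). Take points $x_1,\dots,x_M\in X(\Qnr)\cap\Gamma$
with distinct reductions, and let $\Lambda<J(W)$ be the group they generate. It is
finitely generated of rank at most $r$, so $\#(\Lambda/p\Lambda)\leq p^r\#\Lambda[p]$.
Put $e=\#\red(\Lambda[p])$. If $x_i\in q+p\Lambda$, the solutions $y\in\Lambda$ of
$py=x_i-q$ have $e$ distinct reductions. These satisfy $p\bar y=\bar x_i-\bar q$, so
different $i$ give disjoint sets. By the proposition, each coset of $p\Lambda$ contains
at most $(2g-2)p^{g+1}/e$ of the $x_i$. Therefore
\[
M\leq(2g-2)p^{g+r+1}\cdot\frac{\#\Lambda[p]}{e}.
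\]
The last factor is $1$ for odd $p$, and is always at most $p^{2g}$.

To prove the proposition, let $C$ run over the normalisations of the irreducible
components of the curve $[p]^{-1}(\iota(X_k))$, taken with its reduced structure. Each
$C$ has a map $\rho:C\to J_k$, birational onto its image, and a finite map
$\pi:C\to X_k$, with $\iota\pi=[p]\rho$.

\begin{lemma}\label{lem:deg}
We have $\sum_C\deg\pi\leq p^{g+1}$, and $\deg\Omega_C<\deg\pi^*\Omega_{X_k}$ for each
$C$.
\end{lemma}
\begin{proof}
On $J_k$ we have $[p]=VF$, where the Frobenius $F$ is a homeomorphism and the isogeny
$V$ has degree $p^g$. So $\pi$ factors through the Frobenius $C\to C^{(p)}$, which has
degree $p$, and the $C^{(p)}$ are the normalisations of the distinct reduced components
of $V^{-1}(\iota(X_k))$. That scheme is finite flat of degree $p^g$ over $X_k$. This
proves the first claim, and shows that $\pi$ is inseparable.

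We can also factor $[p]$ as a purely inseparable isogeny $J_k\to J_k/J_k[p]^0$ followed
by an \'etale isogeny. Accordingly $\pi$ is a purely inseparable map $C\to C'$ followed
by an \'etale map $C'\to X_k$. Purely inseparable maps of smooth projective curves over
$k$ preserve the genus \cite[IV.2.5]{Har}, so
\[
\deg\Omega_C=\deg\Omega_{C'}=(2g-2)\deg(C'/X_k)<(2g-2)\deg\pi.\qedhere
\]
\end{proof}

Put $\mathfrak t=\Lie(J_k)$ and write $\cT$ for tangent bundles. The normal bundle of
$\iota$ on the special fibre is $\cN=(\mathfrak t\otimes\cO_{X_k})/\cT_{X_k}$.

We recall the basic facts on infinitesimal lifting \cite[Expos\'e III]{SGA1}. A smooth
affine $k$-scheme has a smooth lift to $W_2$, unique up to isomorphism. Suppose that
$\tilde U$ is affine and flat over $W_2$ with special fibre $U$, and that $S$ is smooth
over $W$. Then the lifts $\tilde U\to S$ of a map $\varphi:U\to S_k$ form a nonempty
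torsor under $H^0(U,\varphi^*\cT_{S_k})$. Composition with a map $S\to S'$ of smooth
$W$-schemes acts on differences of lifts by the differential of $S_k\to S'_k$.

\begin{lemma}\label{lem:section}
For each $C$ there is a nonzero $s\in H^0(C,\pi^*\cN)$ which vanishes at every
$c\in C(k)$ such that $\rho(c)$ lifts to a point $y\in J(W)$ with $py\in\iota(X(W))$.
\end{lemma}
\begin{proof}
Let $\tilde U$ be a smooth lift to $W_2$ of an affine open $U\subset C$. Choose lifts
$\tilde\rho:\tilde U\to J$ and $\tilde\pi:\tilde U\to X$ of $\rho$ and $\pi$. The maps
$[p]\tilde\rho$ and $\iota\tilde\pi$ agree modulo $p$, so they differ by a section of
$\mathfrak t\otimes\cO_U$. This section does not depend on $\tilde\rho$, because
$d[p]=0$ on $J_k$. Changing $\tilde\pi$ alters it by an arbitrary section of
$\pi^*\cT_{X_k}$. Its image in $\pi^*\cN$ is therefore independent of all choices, and
these images glue to a section $s$ over $C$.

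Any $c\in U(k)$ lifts to $\tilde U(W_2)$. Hence $s(c)$ is given by the same
construction with $\Spec W_2$ in place of $\tilde U$, and can be computed from any lifts
$y$ of $\rho(c)$ and $x$ of $\pi(c)$. If they can be chosen with $py=\iota(x)$, then
$s(c)=0$.

Suppose that $s=0$. Then on each $\tilde U$ we can choose $\tilde\pi$ with
$\iota\tilde\pi=[p]\tilde\rho$, and so
\[
\tilde\pi^*(\iota^*\omega_i)=p\,\tilde\rho^*\omega_i\qquad(1\leq i\leq g).
\]
The forms $\iota^*\omega_i$ generate $\Omega_{X/W}$. Thus the pullback map
$\tilde\pi^*\Omega_{X/W}\to\Omega_{\tilde U/W_2}$ lands in
$p\Omega_{\tilde U/W_2}\simeq\Omega_U$. Dividing by $p$ gives an $\cO_U$-linear map
$\pi^*\Omega_{X_k}|_U\to\Omega_U$ sending the generator $\iota^*\omega_i$ to
$\rho^*\omega_i$. By this description the maps glue to
$\pi^*\Omega_{X_k}\to\Omega_C$, which is nonzero because $\rho$ is generically an
immersion. This contradicts Lemma \ref{lem:deg}.
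\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coset}]
Wedging with tangent vectors to $X_k$ gives a map
$\cN\to(\wedge^2\mathfrak t)\otimes\Omega_{X_k}$ which is injective on fibres. So $s$
yields a tuple of sections of the line bundle $\pi^*\Omega_{X_k}$, not all zero, and
has at most $(2g-2)\deg\pi$ zeros. By Lemma \ref{lem:section}, each reduction to be
counted is the image of a zero of $s$ on some $C$. Now sum over $C$ and apply Lemma
\ref{lem:deg}.
\end{proof}

\section{Proof of part (2): the Wronskian step}\label{sec:wronskian}
Part (2) comes from a statement about an arbitrary arc in the formal group.

\begin{proposition}\label{prop:arc}
Let $p$ be odd, let $\gamma\in W[[T]]^g$ satisfy $\gamma(0)=0$, and write
$\gamma^*\omega_i=f_i\,dT$. Suppose that, for some $t\in\overline K$ with $v(t)>0$, the
point $\gamma(t)$ is not defined over $K$ but some positive multiple of it is. Then
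$\bar f_1,\dots,\bar f_g$ span a subspace of dimension at most one in
$k[[T]]/(T^{p-2})$.
\end{proposition}

To deduce part (2), let $p\geq5$, and suppose that $x\in X(\overline K)\setminus X(K)$
has a positive multiple in $J(K)$. Lift $\bar x$ to $x_0\in X(W)$, and identify the
completed local ring of $X$ at $\bar x$ with $W[[T]]$ so that $T(x_0)=0$. On the residue
disc of $\bar x$, subtraction of $x_0$ is given by an arc $\gamma$, and the proposition
applies with $t=T(x)$. The forms $\bar f_i\,dT$ are the expansions at $\bar x$ of a
basis of $H^0(X_k,\Omega)$. Since $p-2\geq3$, we obtain
\[
h^0(X_k,\Omega(-3\bar x))\geq g-1>0.
\]
So $3\bar x$ is a special divisor, and $h^0(3\bar x)\geq3$ by Riemann--Roch. This
contradicts Clifford's inequality $h^0(D)\leq1+\frac12\deg D$ for effective special
divisors \cite[IV.5.4]{Har}.

\begin{proof}[Proof of Proposition \ref{prop:arc}]
Multiplication by an integer prime to $p$ is invertible over $W$, so
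$Q=[p^n](\gamma(t))$ is defined over $K$ for some $n$. Take $n$ minimal. Then $n\geq1$
and $Q\in(pW)^g$. Put
\[
Z=[p^{n-1}](\gamma),\qquad E=[p](Z)-Q,\qquad m=\ord\bar Z\geq1,
\]
where the subtraction is that of vectors in $W[[T]]^g$. Let $P\in W[T]$ be the minimal
polynomial of $t$ over $K$, and $d$ its degree. Then $\bar P=T^d$ and
$v(t)=v(P(0))/d\geq1/d$. Since $E(t)=0$, Weierstrass division gives
\[
E=Ph,\qquad h\in W[[T]]^g.
\]
The first two steps show that $P$ accounts for most of the vanishing of $\bar E$.

\medskip\noindent
\emph{Step 1: $d\geq(p-1)m$.}
By minimality of $n$, the point $z=Z(t)$ has a conjugate $z_1\neq z$ over $K$. Both are
sent to $Q$ by $[p]$. Their difference in the formal group is thus a nonzero
$p$-torsion point, of valuation at least $v(z)$. The entries of $Z$ lie in the ideal
$I=(p,T^m)$, so \eqref{eq:tors} gives
\[
\min(1,m/d)\leq v(z)\leq\frac1{p-1}.
\]
(If $m=\infty$, read $T^m$ as $0$.) As $p>2$, it follows that $m$ is finite and
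$d\geq(p-1)m$.

\medskip\noindent
\emph{Step 2: $\ord\bar E\leq d+m$.}
By \eqref{eq:p}, the entries of $[p](Z)-pZ$ lie in
\[
pI^2+I^p\subset I^3\subset(p^2,T^{m+1}).
\]
Hence the coefficient of $T^m$ in $E$ agrees modulo $p^2$ with that in $pZ$, and so is
nonzero modulo $p^2$. By Step 1, $P\in(p,T^{m+1})$. If the entries of $h$ also lay in
this ideal, those of $E=Ph$ would lie in $(p^2,T^{m+1})$, which we have just excluded.
So $\ord\bar h\leq m$, and $\ord\bar E=d+\ord\bar h\leq d+m$.

\medskip\noindent
\emph{Step 3: the Wronskian.}
Write $f$ for the column vector $(f_i)$. Pulling back $[p^n]^*\omega_i=p^n\omega_i$
along $\gamma$ gives $A([p](Z))\,E'=p^nf$, where the prime denotes $d/dT$. Thus
\[
E'=p^nu,\qquad u=A([p](Z))^{-1}f\in W[[T]]^g.
\]
For all $i$ and $j$ we then have
\[
p^n(E_iu_j-E_ju_i)=E_iE_j'-E_jE_i'=P^2(h_ih_j'-h_jh_i').
\]
By Weierstrass division $W[[T]]/(P^2)$ is a free $W$-module, so $P^2$ divides
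$E_iu_j-E_ju_i$. Reducing modulo $p$, we find
\begin{equation}\label{eq:wr}
\bar E_i\bar u_j\equiv\bar E_j\bar u_i\pmod{T^{2d}}.
\end{equation}

By \eqref{eq:p}, $\bar E=\overline{[p](Z)}$ is a power series in $T^p$ without constant
term. Put $N=\ord\bar E$. It follows that
\[
\bar u\equiv\bar f\pmod{T^p},\qquad T^{-N}\bar E\equiv c\pmod{T^p}
\]
for some nonzero constant vector $c\in k^g$. Steps 1 and 2 give
$2d-N\geq d-m\geq p-2$. Dividing \eqref{eq:wr} by $T^N$, we conclude that
\[
c_i\bar f_j\equiv c_j\bar f_i\pmod{T^{p-2}}.
\]
Choose $i$ with $c_i\neq0$. Then, modulo $T^{p-2}$, every $\bar f_j$ is a scalar
multiple of $\bar f_i$.
\end{proof}

\section{Proof of part (3): the Chabauty step}
By part (2), the set $\Sigma=X(\Qbar)\cap\Gamma$ lies in $X(W)$. By part (1), it meets
at most $(2g-2)p^{g+r+1}$ residue discs.

The formal primitives of $\omega_1,\dots,\omega_g$ vanishing at $0$ define the
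logarithm, a homomorphism from $J_1=\ker(J(W)\to J(k))$ to $K^g$. The image of
$\Gamma\cap J_1$ spans a $K$-subspace of dimension at most $r<g$. So there is a form
$\omega=\sum a_i\omega_i$, with $a_i\in W$ not all divisible by $p$, whose primitive
vanishes on $\Gamma\cap J_1$. Its restriction $\bar\omega$ to $X_k$ is nonzero.

Let $x_0\in\Sigma$, and let $\nu$ be the order of vanishing of $\bar\omega$ at
$\bar x_0$. Take a coordinate $T$ centred at $x_0$ as in Section \ref{sec:wronskian},
and write $\omega|_X=\sum_{i\geq1}b_iT^{i-1}dT$. Here $b_i\in W$, and $b_{\nu+1}$ is a
unit. If $x\in\Sigma$ lies in the same disc, then $x-x_0\in\Gamma\cap J_1$. Therefore
$w=T(x)/p\in W$ is a zero of
\[
\sum_{i\geq1}\frac{b_ip^i}{i}\,w^i.
\]
Strassmann's theorem says that a nonzero power series over $K$ with coefficients tending
to $0$ has at most $i_0$ zeros in $W$, where $i_0$ is the last index at which the
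valuation of the coefficients is minimal. The coefficient of $w^{\nu+1}$ has valuation
at most $\nu+1$. Since $i\geq3^{v(i)}\geq1+2v(i)$, the coefficient of $w^i$ has
valuation at least $i-v(i)\geq(i+1)/2$. Hence $i_0\leq2\nu+1$, and the disc contains at
most $2\nu+1$ points of $\Sigma$.

The orders of vanishing of $\bar\omega$ sum to $2g-2$, so
\[
\#\Sigma\leq\#\red(\Sigma)+2(2g-2)\leq(2g-2)(p^{g+r+1}+2).
\]
This finishes the proof of Theorem \ref{thm:main}.\qed

\section{From Mordell to Mordell--Lang}
In \cite{DP}, the degree bound needed for Corollary \ref{cor:ML} is obtained from the
Ax--Schanuel theorem. The injectivity of reduction on torsion is enough.

\begin{proof}[Proof of Corollary \ref{cor:ML}]
After enlarging $L$ and $\Gamma$, we may assume that $\Gamma$ is the divisible hull in
$J(\overline L)$ of a finitely generated subgroup of $J(L)$. Let $r$ be its rank. For
$x\in X(\overline L)\cap\Gamma$, the conjugates of $x$ over $L$ lie in $\Gamma$ and
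differ from one another by torsion points.

All but finitely many primes of $L$ are unramified over $\Q$, of residue characteristic
$p\geq5$, and of good reduction for $X$. Part (2), applied to the conjugates of $x$,
shows that $L(x)/L$ is unramified at all such primes. Fix one of them, and a
corresponding embedding $\overline L\to\Qbar$. The conjugates of $x$ lie in
$X(\Qnr)\cap\Gamma$. Their reductions are distinct, since reduction is injective on the
torsion of $J(W)$. By part (1),
\[
[L(x):L]\leq(2g-2)p^{g+r+1}.
\]
By the Hermite--Minkowski theorem, $L$ has only finitely many extensions of bounded
degree which are unramified outside a given finite set of primes. Their compositum is
the required field.
\end{proof}

\end{document}
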